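\documentclass[12pt]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\E}{\mathrm{ell}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\title[The factorization of elliptic Soul\'e characters]{An elementary proof of the factorization formula for elliptic Soul\'e characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
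In this paper, we give a short proof of a theorem of Ishii and Goto: an elliptic Soul\'e character with values in a Tate twist is an explicit Bernoulli multiple of a cyclotomic Soul\'e character. We compute one Dirichlet series near $s=0$ in two ways and then apply Voronoi's congruence. The argument needs neither Kersey's theorem nor Iwasawa cohomology, and the form of Kronecker's limit formula that it uses is derived directly from the Weierstrass product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{1}

Fix an imaginary quadratic field $K\subset\CC$ whose ring of integers $O_K$ is principal, and a split prime $p\geq 5$, say $pO_K=\p\bar{\p}$. Let $-d_K$ be the discriminant of $K$, $\chi_K$ its quadratic character and $w_K=|O_K^\times|$. Let $E/K$ be an elliptic curve with complex multiplication by $O_K$ and period lattice $L=\Omega O_K$. Nakamura \cite{Na95} described the Galois action on the metabelian pro-$p$ fundamental group of $E\setminus O$ by Kummer characters of theta values. Ishii and Goto \cite{IG24} showed that those with values in a Tate twist are multiples of Kummer characters of cyclotomic units. Our aim is to give a simpler proof of their formula.

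We first recall the characters. Let $K(p^\infty)$ be the union of the ray class fields of $K$ modulo the powers of $p$, and put $\zeta_N\coloneqq e^{2\pi i/N}$. Let $\omega_{\p,n}$ and $\omega_{\bar{\p},n}$ be the components of the point $\Omega/p^n$ of $E[p^n]=E[\p^n]\oplus E[\bar{\p}^n]$. For $z\in p^{-n}L\setminus L$, the value $\theta(z,L)$ of the fundamental theta function (Definition \ref{dfn:theta}) lies in $K(p^\infty)^\times$, and up to $p$-power roots of unity it depends only on $z \bmod L$, cf.\ \cite[Chapter 2, \S1 and Chapter 11, \S1]{KL81}. For $m\geq2$ and $n\geq1$, we may therefore form the following elements of $K(p^\infty)^\times/K(p^\infty)^{\times p^n}$:
\begin{align*}
\epsilon^{\E}_{m,n}&\coloneqq\prod_{\substack{0\leq a,b<p^n\\ p\nmid\gcd(a,b)}}\theta(a\omega_{\p,n}+b\omega_{\bar{\p},n},L)^{(ab)^{m-1}},\\
\epsilon_{m,n}&\coloneqq\prod_{0<a<p^n,\ p\nmid a}(1-\zeta_{p^n}^a)^{a^{m-1}},\\
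\epsilon^{(d_K)}_{m,n}&\coloneqq\prod_{0<a<p^n,\ p\nmid a}\sigma_a\bigl(\Nm_{\QQ(\mu_{d_Kp^n})/K(\mu_{p^n})}(1-\zeta_{d_Kp^n})\bigr)^{a^{m-1}}.
\end{align*}
Here $\sigma_a\in\gal(K(\mu_{p^n})/K)$ sends $\zeta_{p^n}$ to $\zeta_{p^n}^a$.

\begin{dfn}[cf.\ {\cite[Definitions 1.3, 1.5 and Remark 2.15 (2)]{IG24}}]\label{dfn:Soule}
The \emph{elliptic Soul\'e character} $\chi_m^{\E}\colon G_{K(p^\infty)}\to\ZZ_p(m)$ is determined by
\[
\zeta_{p^n}^{\chi_m^{\E}(\tau)}=\tau\bigl((\epsilon_{m,n}^{\E})^{1/p^n}\bigr)\big/(\epsilon_{m,n}^{\E})^{1/p^n}
\qquad(n\geq1,\ \tau\in G_{K(p^\infty)}).
\]
The same rule applied to $\epsilon_{m,n}$ and $\epsilon_{m,n}^{(d_K)}$ gives the \emph{Soul\'e character} $\chi_m$ and its variant $\chi_m^{(d_K)}$. The twist plays no role below, so we regard all three as $\ZZ_p$-valued.
\end{dfn}

We prove the following, where $B_m$ and $B_{m,\chi_K}$ are the ordinary and generalized Bernoulli numbers.

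\begin{thm}[Ishii--Goto {\cite[Theorem 1.7]{IG24}}]\label{thm:main}
For every integer $m\geq2$, we have on $G_{K(p^\infty)}$
\[
\frac{\chi_m^{\E}}{1-p^{2m-2}}=
\begin{dcases}
-6w_K\cdot\frac{B_m}{m}\cdot\frac{\chi_m^{(d_K)}}{1-p^{m-1}}&\text{for even $m$,}\\
-3w_K\cdot\frac{B_{m,\chi_K}}{m}\cdot\frac{\chi_m}{1-p^{m-1}}&\text{for odd $m$.}
\end{dcases}
\]
\end{thm}

In \cite{IG24}, this formula leads to a surjectivity criterion for $\chi_m^{\E}$ and to a local formula of Coleman--Ihara type. The latter has since been extended to two variables \cite{GI26}.

The original proof of Theorem \ref{thm:main} starts from Kersey's theorem \cite{Ke80} on the norms of elliptic units from ray class fields to $K(\mu_{p^n})$, together with his integrality result for the exponents. It passes to auxiliary units $\theta_{\mathfrak a}$ by the reciprocity law of complex multiplication, and turns Kersey's relation into a Stickelberger identity in Iwasawa cohomology. After specializing, it returns from $\theta_{\mathfrak a}$ to $\chi_m^{\E}$ by a comparison theorem of Ishii \cite{Is23}.

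Our strategy avoids all of these steps. It rests on three observations.
\begin{enumerate}
\item We multiply theta values over \emph{all} nonzero $p^n$-torsion points, with exponents given by a function $f$ of the norm. The corresponding Dirichlet series $\sum_\alpha f(\Nm\alpha)\Nm\alpha^{-s}$ is a finite sum of products of two Hurwitz zeta functions, so no ray class characters or conductors appear. The Euler factors in the theorem arise at the end as geometric series.
\item This product and its cyclotomic counterpart are \emph{real numbers}. A single equality of absolute values thus identifies them up to sign, and we never need the Galois action on theta values.
\item We regularize the exponent $f$ instead of the function $\theta$. What remains is an elementary congruence for Bernoulli polynomials.
\end{enumerate}
From \cite{IG24} we take only the definition of the characters. The other inputs are textbook facts, stated where they are used: the number of elements of $O_K$ of given norm, the expansion of the Hurwitz zeta function at $s=0$, and the expression of generalized Bernoulli numbers by Bernoulli polynomials.

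\begin{rmk}[Relation to earlier work]
The comparison of elliptic and cyclotomic units through a limit formula and a factorization of $L$-series is due to Kubert--Lang \cite{KL79}, Gillard \cite{Gi79} and Kersey \cite{Ke80}, and it also underlies Gross's theorem \cite{Gr80}. Proposition \ref{prp:product} is a variant of Kersey's relation, and its proof follows the pattern of the classical proof of the Chowla--Selberg formula \cite[Chapter IX]{We76}. The idea of applying such a relation to Soul\'e characters is that of Ishii and Goto. Lemma \ref{lmm:limit} is Kronecker's second limit formula up to an additive constant, which we prove by the usual comparison of a zeta-regularized product with a Weierstrass product, cf.\ \cite{QHS93}. Lemma \ref{lmm:weight} uses Voronoi's argument, familiar from the regularized Bernoulli distributions \cite[Chapter 12]{Wa82}. Our contribution is the direct route (1)--(3) from these classical ideas to Theorem \ref{thm:main}.
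\end{rmk}

Section \ref{2} establishes the limit formula, the product identity and the congruence. Section \ref{3} deduces Theorem \ref{thm:main}.

\subsection*{Notation}
\begin{itemize}
\item The integer $m\geq2$ is fixed and $n\geq 1$ varies. We write $d=d_K$, $q=p^n$, $M=dq$ and $\Nm\alpha=\alpha\bar\alpha$. The Bernoulli polynomials are $B_k(x)$, so $B_1(x)=x-\frac12$.
\item We put $(\psi,\varphi)\coloneqq(\mathbf 1,\chi_K)$ for even $m$ and $(\psi,\varphi)\coloneqq(\chi_K,\mathbf 1)$ for odd $m$, where $\mathbf 1$ is the constant function $1$ on $\ZZ$ and $B_{m,\mathbf 1}=B_m$. In both cases $\varphi(-1)=(-1)^{m-1}$.
\item $O_p(q)$ denotes an element of $p^{-e}q\ZZ_p$, where $e$ depends only on $K$, $p$ and $m$. Adding any number of such terms does not change $e$.
\end{itemize}

\section{Preliminaries}\label{2}

\subsection{Fundamental theta function}\label{2.1}

In this subsection $L$ may be any lattice in $\CC$. A primed sum or product runs over $\lambda\in L\setminus\{0\}$.

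\begin{dfn}[cf.\ {\cite[Chapter II, 2.1]{dS87}}]\label{dfn:theta}
Let $\Delta(L)$ be the discriminant of $L$, let $A\coloneqq\mathrm{Area}(\CC/L)/\pi$, and put
\[
s_2\coloneqq\lim_{s\to+0}{\sum}'\lambda^{-2}|\lambda|^{-2s},\qquad
\sigma(z,L)\coloneqq z\,{\prod}'\Bigl(1-\frac z\lambda\Bigr)\exp\Bigl(\frac z\lambda+\frac{z^2}{2\lambda^2}\Bigr).
\]
The \emph{fundamental theta function} of $L$ is
\[
\theta(z,L)\coloneqq\Delta(L)\exp\bigl(-6(s_2z^2+|z|^2/A)\bigr)\,\sigma(z,L)^{12}.
\]
\end{dfn}

The definition shows that $\theta(tz,tL)=\theta(z,L)$ for $t\in\CC^\times$, and that $\overline{\theta(z,L)}=\theta(\bar z,\bar L)$.

\begin{lmm}\label{lmm:limit}
Let $z_1,\dots,z_k\in\CC\setminus L$, and let $e_1,\dots,e_k$ be real numbers with sum zero. Then the series
\[
D(s)\coloneqq\sum_je_j\sum_{\lambda\in L}|z_j-\lambda|^{-2s}\qquad(\re s>1)
\]
extends holomorphically to $\re s>0$, and
\[
\lim_{s\to+0}\frac{D(s)}{s}=-\frac16\sum_je_j\log|\theta(z_j,L)|.
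\]
\end{lmm}

\begin{proof}
For $u\neq1$, define an entire function $r(s,u)$ of $s$ by
\[
|1-u|^{-2s}=1+2s\re(u)+s(s+1)\re(u^2)+s^2|u|^2+s\,r(s,u).
\]
Multiplying the binomial series of $(1-u)^{-s}$ and $(1-\bar u)^{-s}$ shows that $r(s,u)=O(|u|^3)$ as $u\to0$, locally uniformly in $s$. Differentiating at $s=0$ gives $r(0,u)=-2\log|(1-u)e^{u+u^2/2}|$.

Let $z\notin L$ and $\re s>1$. Put $u=z/\lambda$, multiply by $|\lambda|^{-2s}$ and sum over $\lambda\neq0$. The terms $\re(u)$ cancel under $\lambda\mapsto-\lambda$. With $Z(s)\coloneqq\sum'|\lambda|^{-2s}$, we obtain
\begin{multline*}
\frac1s\Bigl(\sum_{\lambda\in L}|z-\lambda|^{-2s}-1-Z(s)\Bigr)\\
=\frac{|z|^{-2s}-1}{s}+{\sum}'\frac{r(s,z/\lambda)}{|\lambda|^{2s}}+(s+1){\sum}'\frac{\re(z^2/\lambda^2)}{|\lambda|^{2s}}+|z|^2sZ(s+1).
\end{multline*}
The right-hand side is holomorphic for $\re s>0$, and its first series converges locally uniformly for $\re s>-\frac12$. Moreover $sZ(s+1)\to1/A$ as $s\to+0$, because the number of $\lambda\in L$ with $|\lambda|^2\leq X$ is asymptotic to $X/A$. Hence the right-hand side tends to
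\[
-2\log|\sigma(z,L)|+\re(s_2z^2)+\frac{|z|^2}{A}=-\frac16\log\Bigl|\frac{\theta(z,L)}{\Delta(L)}\Bigr|.
\]
Now take $z=z_j$, multiply by $e_j$ and sum. Since $\sum e_j=0$, the terms $1+Z(s)$ and $\log|\Delta(L)|$ drop out.
\end{proof}

\subsection{Theta values and cyclotomic numbers}\label{2.2}

From now on $L=\Omega O_K$, and we write $\theta(z)\coloneqq\theta(z,O_K)=\theta(\Omega z,L)$. Then $\overline{\theta(z)}=\theta(\bar z)$. Since $\ZZ[\sqrt{-d}]$ has index $2$ in $O_K$ and $q$ is odd, the set
\[
R_n\coloneqq\{x+y\sqrt{-d}\ :\ x,y\in\ZZ,\ |x|,|y|<q/2\}\setminus\{0\}
\]
represents each nonzero class of $O_K/qO_K$ once. It is stable under complex conjugation, and $R_n\cap pO_K=pR_{n-1}$ for $n\geq2$. If $\alpha$ corresponds to $(a,b)$ under $O_K/qO_K\cong O_K/\p^n\times O_K/\bar{\p}^n=(\ZZ/q\ZZ)^2$, then $\bar\alpha$ corresponds to $(b,a)$, and
\begin{equation}\label{eq:crt}
\Nm\alpha\equiv ab\bmod q,\qquad \alpha\Omega/q=a\omega_{\p,n}+b\omega_{\bar{\p},n}\ \text{ in }\CC/L.
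\end{equation}

\begin{dfn}
A function $f\colon\ZZ/q\ZZ\to\QQ$ is \emph{admissible} if
\[
f(0)=0,\qquad f(-x)=(-1)^{m-1}f(x),\qquad\sum_{a,b\in\ZZ/q\ZZ}f(ab)=0.
\]
For such $f$, we put
\[
f^*(b)\coloneqq\sum_{0\leq a<M}\psi(a)f(ab)B_1(a/M).
\]
\end{dfn}

\begin{prp}\label{prp:product}
For every admissible $f$, we have in $\CC^\times\otimes_{\ZZ}\QQ$
\[
\prod_{\alpha\in R_n}\theta(\alpha/q)^{f(\Nm\alpha)}=\prod_{0<b<M}(1-\zeta_M^b)^{-3w_K\varphi(b)f^*(b)}.
\]
\end{prp}

\begin{proof}
After multiplying $f$ by a positive integer, we may assume that all exponents are integers. Both products are then real. Indeed, complex conjugation permutes their factors by $\alpha\mapsto\bar\alpha$ and $b\mapsto M-b$, and these maps preserve the exponents. As $-1$ is trivial in $\CC^\times\otimes\QQ$, it suffices to compare absolute values.

Since $f(0)=0$, we have for $\re s>1$
\[
D(s)\coloneqq q^{2s}\sum_{0\neq\alpha\in O_K}\frac{f(\Nm\alpha)}{(\Nm\alpha)^{s}}
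=\sum_{\alpha\in R_n}f(\Nm\alpha)\sum_{\lambda\in O_K}|\alpha/q-\lambda|^{-2s}.
\]
By \eqref{eq:crt} and admissibility, $\sum_{\alpha\in R_n}f(\Nm\alpha)=0$. So Lemma \ref{lmm:limit} gives
\begin{equation}\label{eq:first}
\lim_{s\to+0}\frac{D(s)}s=-\frac16\sum_{\alpha\in R_n}f(\Nm\alpha)\log|\theta(\alpha/q)|.
\end{equation}

On the other hand, $O_K$ has $\sum_{a\mid k}\chi_K(a)$ ideals of norm $k\geq1$, all of them principal. It thus has $w_K\sum_{ab=k}\psi(a)\varphi(b)$ elements of norm $k$, where $a,b\geq1$. Sorting $a$ and $b$ by their classes modulo $M$, we get
\[
D(s)=w_Kd^{-2s}\sum_{0<a,b<M}\psi(a)\varphi(b)f(ab)\,\zeta(s,a/M)\,\zeta(s,b/M).
\]
Here $\zeta(s,x)=\sum_{k\geq0}(k+x)^{-s}$ is the Hurwitz zeta function. It extends holomorphically to $s\neq1$, and by Lerch's formula \cite[\S13.21]{WW27}
\[
\zeta(s,x)=-B_1(x)+s\log\bigl(\Gamma(x)/\sqrt{2\pi}\bigr)+O(s^2).
\]
The coefficient $\varphi(b)f(ab)$ is invariant under $b\mapsto M-b$. We may therefore replace $\zeta(s,b/M)$ by
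\[
\frac{\zeta(s,b/M)+\zeta(s,1-b/M)}2=-\frac s2\log|1-\zeta_M^b|+O(s^2),
\]
where we used $\Gamma(x)\Gamma(1-x)=\pi/\sin\pi x$. It follows that
\begin{equation}\label{eq:second}
\lim_{s\to+0}\frac{D(s)}s=\frac{w_K}2\sum_{0<b<M}\varphi(b)f^*(b)\log|1-\zeta_M^b|.
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, the two products have the same absolute value.
\end{proof}

\subsection{Bernoulli numbers}\label{2.3}

We now choose the function $f$.

\begin{lmm}\label{lmm:weight}
For each $n\geq1$, there is an admissible $f$ such that, for all $b\in\ZZ$,
\[
f(b)=b^{m-1}+O_p(q)\qquad\text{and}\qquad f^*(b)=\frac{B_{m,\psi}}m\,b^{m-1}+O_p(q).
\]
\end{lmm}

\begin{proof}
Let $c\coloneqq1+dp$, and let $\langle x\rangle$ be the representative of $x\bmod q$ in $(-q/2,q/2)$. Put
\[
g(x)\coloneqq\frac{\langle cx\rangle^{m-1}-\langle x\rangle^{m-1}}{c^{m-1}-1},\qquad
f(x)\coloneqq\frac{c\,g(cx)-g(x)}{c^m-1}.
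\]
Since $\langle x\rangle$ is an odd function and multiplication by $c$ permutes $\ZZ/q\ZZ$, the function $g$ is admissible, and hence so is $f$. The denominators are nonzero and independent of $n$, so both $g(x)$ and $f(x)$ equal $x^{m-1}+O_p(q)$.

Below, $a$ runs over $0\leq a<M$, and $a'$ is the remainder of $ca$ on division by $M$. The map $a\mapsto a'$ is a permutation with $\psi(a')=\psi(a)$, and
\[
\delta_a\coloneqq cB_1(a/M)-B_1(a'/M)=\frac{ca-a'}M-\frac{c-1}2\in\ZZ_p.
\]
Insert the definition of $f$ into $f^*(b)$, and reindex the terms containing $g(ab)$ by $a\mapsto a'$. This gives
\begin{equation}\label{eq:fstar}
(c^m-1)f^*(b)=\sum_a\psi(a)g(a'b)\delta_a=b^{m-1}\sum_a\psi(a)(a')^{m-1}\delta_a+O_p(q).
\end{equation}

To evaluate the last sum, put $P(x)\coloneqq M^{m-1}B_m(x/M)$. Then $\sum_a\psi(a)P(a)=B_{m,\psi}$ by \cite[Proposition 4.1]{Wa82} and $B_m(0)=B_m(1)$. For integers $x$, we have $P(x)=x^m/M-\frac m2x^{m-1}+O_p(q)$. Since $ca\equiv a'\bmod M$, the binomial theorem yields
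\begin{align*}
c^mP(a)-P(a')&=\frac{(ca)^m-(a')^m}M-\frac m2(c-1)(a')^{m-1}+O_p(q)\\
&=m(a')^{m-1}\delta_a+O_p(q).
\end{align*}
Multiplying by $\psi(a)/m$ and summing, we find that the last sum in \eqref{eq:fstar} equals $(c^m-1)B_{m,\psi}/m+O_p(q)$. Dividing \eqref{eq:fstar} by $c^m-1$ finishes the proof.
\end{proof}

\section{Proof of the factorization formula}\label{3}

Let $F\coloneqq K(p^\infty)(\mu_d)$. Both sides of Theorem \ref{thm:main} are homomorphisms to the torsion-free group $\QQ_p$, so it suffices to compare them on the finite-index subgroup $G_F$. Fix $\tau\in G_F$, and define a homomorphism $\kappa\colon F^\times\to\ZZ_p$ by
\[
\zeta_{p^k}^{\kappa(x)}=\tau(x^{1/p^k})/x^{1/p^k}\qquad(k\geq1).
\]
It kills roots of unity and extends to a $\QQ$-linear map $F^\times\otimes\QQ\to\QQ_p$. We consider the $p$-adic integers
\[
S_n\coloneqq\sum_{\alpha\in R_n}(\Nm\alpha)^{m-1}\kappa\bigl(\theta(\alpha/q)\bigr),\qquad
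C_n\coloneqq\sum_{0<b<M}\varphi(b)b^{m-1}\kappa(1-\zeta_M^b).
\]

\begin{lmm}\label{lmm:Euler}
In $\ZZ_p$, we have
\[
\lim_{n\to\infty}S_n=\frac{\chi_m^{\E}(\tau)}{1-p^{2m-2}},\qquad
\lim_{n\to\infty}C_n=\frac1{1-p^{m-1}}\cdot
\begin{dcases}
2\chi_m^{(d_K)}(\tau)&\text{for even $m$,}\\
\chi_m(\tau)&\text{for odd $m$.}
\end{dcases}
\]
\end{lmm}

\begin{proof}
If $x_n\in\ZZ_p$, $u\in p\ZZ_p$ and $x_n-ux_{n-1}\to y$, then $x_n\to y/(1-u)$. We apply this to both sequences. Let $n\geq2$.

The terms of $S_n$ with $\alpha\in pO_K$ add up to $p^{2m-2}S_{n-1}$. By \eqref{eq:crt}, the other terms correspond to the factors of $\epsilon_{m,n}^{\E}$. Hence
\[
S_n-p^{2m-2}S_{n-1}\equiv\chi_m^{\E}(\tau)\bmod q,
\]
which gives the first limit. Likewise $\varphi(p)=1$, because $p$ splits, and so
\begin{equation}\label{eq:cyc}
C_n-p^{m-1}C_{n-1}=\sum_{0<b<M,\ p\nmid b}\varphi(b)b^{m-1}\kappa(1-\zeta_M^b).
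\end{equation}
We compute this sum modulo $q$, grouping the terms by the class $a$ of $b$ modulo $q$.

If $m$ is odd, then $\varphi=\mathbf 1$. The product of $1-\zeta_M^b$ over $b\equiv a\bmod q$ is $\prod_{\xi^d=1}(1-\xi\zeta_M^a)=1-\zeta_q^a$. Thus \eqref{eq:cyc} is congruent to $\chi_m(\tau)$.

If $m$ is even, then $\varphi=\chi_K$. The terms for $b$ and $M-b$ are congruent, since $(1-\zeta_M^{-b})/(1-\zeta_M^b)$ is a root of unity. So \eqref{eq:cyc} is congruent to twice the sum over those $b$ with $\chi_K(b)=1$. These $b$ form the subgroup $\gal(\QQ(\mu_M)/K)$ of $(\ZZ/M\ZZ)^\times$, and the ones with $b\equiv a\bmod q$ are the extensions of $\sigma_a$. The product of $1-\zeta_M^b$ over the latter is $\sigma_a(\Nm_{\QQ(\mu_M)/K(\mu_q)}(1-\zeta_M))$. Thus \eqref{eq:cyc} is congruent to $2\chi_m^{(d_K)}(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $f$ as in Lemma \ref{lmm:weight}. Both sides of Proposition \ref{prp:product} lie in the subspace $F^\times\otimes\QQ$ of $\CC^\times\otimes\QQ$, and applying $\kappa$ gives
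\[
\sum_{\alpha\in R_n}f(\Nm\alpha)\,\kappa\bigl(\theta(\alpha/q)\bigr)=-3w_K\sum_{0<b<M}\varphi(b)f^*(b)\,\kappa(1-\zeta_M^b).
\]
All values of $\kappa$ occurring here lie in $\ZZ_p$, so Lemma \ref{lmm:weight} turns this into
\[
S_n=-3w_K\frac{B_{m,\psi}}m\,C_n+O_p(q).
\]
Letting $n\to\infty$ and using Lemma \ref{lmm:Euler}, we obtain both cases of the theorem.
\end{proof}

\begin{thebibliography}{QHS93}

\bibitem[dS87]{dS87} E.~de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Perspectives in Mathematics 3, Academic Press, 1987.

\bibitem[Gi79]{Gi79} R.~Gillard, \emph{Unit\'es elliptiques et unit\'es cyclotomiques}, S\'eminaire de th\'eorie des nombres de Grenoble \textbf{7} (1978--1979), expos\'e 1, 1--13.

\bibitem[GI26]{GI26} Y.~Goto and S.~Ishii, \emph{CM elliptic analogue of the Coleman--Ihara formula}, arXiv:2610.21052.

\bibitem[Gr80]{Gr80} B.~H.~Gross, \emph{On the factorization of $p$-adic $L$-series}, Invent. Math. \textbf{57} (1980), 83--95.

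\bibitem[Is23]{Is23} S.~Ishii, \emph{On Kummer characters arising from Galois actions on the pro-$p$ fundamental groups of once-punctured CM elliptic curves}, arXiv:2312.04175.

\bibitem[IG24]{IG24} S.~Ishii and Y.~Goto, \emph{On factorizations of certain Kummer characters associated to once-punctured elliptic curves with complex multiplication}, arXiv:2412.18846.

\bibitem[Ke80]{Ke80} D.~Kersey, \emph{Modular units inside cyclotomic units}, Ann. of Math. (2) \textbf{112} (1980), 361--380.

\bibitem[KL79]{KL79} D.~S.~Kubert and S.~Lang, \emph{Modular units inside cyclotomic units}, Bull. Soc. Math. France \textbf{107} (1979), 161--178.

\bibitem[KL81]{KL81} D.~S.~Kubert and S.~Lang, \emph{Modular units}, Grundlehren der mathematischen Wissenschaften 244, Springer, 1981.

\bibitem[Na95]{Na95} H.~Nakamura, \emph{On exterior Galois representations associated with open elliptic curves}, J. Math. Sci. Univ. Tokyo \textbf{2} (1995), 197--231.

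\bibitem[QHS93]{QHS93} J.~R.~Quine, S.~H.~Heydari and R.~Y.~Song, \emph{Zeta regularized products}, Trans. Amer. Math. Soc. \textbf{338} (1993), 213--231.

\bibitem[Wa82]{Wa82} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, Graduate Texts in Mathematics 83, Springer, 1982.

\bibitem[We76]{We76} A.~Weil, \emph{Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.

\bibitem[WW27]{WW27} E.~T.~Whittaker and G.~N.~Watson, \emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
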